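# Tight lower bounds for approximating the rank of a real matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Woodruff, Yang and Zhang proved that distinguishing rank at most $p$ from full rank requires $p+1$ products $Mv$. We strengthen this in three ways. First, an adaptive randomized algorithm that makes $k$ products, on either side of $M$, needs exactly $\binom{p+2-k}{2}$ additional arbitrary linear measurements. Second, a quantum algorithm needs more than $p/4$ products, even when the full-rank inputs have polynomial condition number. Third, for $b$-bit integer matrices shared additively by two players, the randomized and quantum communication complexities are $\Theta(p^2\log b)$ whenever $b\ge p\log p+c_0\log n$, for an absolute constant $c_0$.

## 1. Introduction

For $0\le p<n$, let $\mathrm{Rank}(n,p)$ be the problem of deciding whether $M\in\mathbb R^{n\times n}$ has rank at most $p$ or rank $n$, given that one of the two holds. A lower bound for this problem applies to every smaller gap. Write $\langle A,M\rangle=\operatorname{tr}(A^TM)$. Logarithms are in base 2.

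### Previous results

**Classical queries.** The main theorem of [SWYZ] says that $p+1$ adaptive products $Mv$ are necessary and sufficient. Braverman et al. [BHSW] proved an $\Omega(n)$ bound for estimating the least eigenvalue of a symmetric matrix, where left and right products coincide.

For general linear measurements $\langle A,M\rangle$, Li, Nguyen and Woodruff [LNW] proved an $\Omega(n^2)$ bound for *non-adaptive* rank approximation. Rashtchian, Woodruff and Zhu [RWZ] proved an adaptive $\Omega(p^2)$ bound for queries $u^TMv$ over finite fields. Their rank bound over $\mathbb R$ is non-adaptive.

An affine space of matrices that all have rank greater than $p$ has codimension at least $\binom{p+2}{2}$ [Mes, dSP]. This gives a lower bound for *deterministic* adaptive measurements. I know of no earlier quadratic bound for bounded-error adaptive measurements over $\mathbb R$.

**Quantum queries.** Childs, Hung and Li [CHL] proved an $\Omega(n)$ bound for rank $n/2$ versus $n$ over finite fields. Recent work [Chi, FR] treats real problems such as the determinant and inversion. Childs [Chi] lists real rank testing as an open problem.

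**Communication.** The communication complexity of approximating real rank was left open in [SWYZ]. Sherstov and Storozhenko [SS] settled the finite-field version, which has complexity $\Theta(p^2\log|\mathbb F|)$. For $b$-bit integer matrices, Wang [Wan] proved the lower bound
$$\Omega\big(\min\{n^{3/2}\sqrt{b\log n},\ n^2\log(nb)\}\big),$$
which is tight for $b\ge n\log n$. That bound concerns the adjacent ranks $n-1$ and $n$, so it does not cover constant-factor approximation.

### New results

Classical query algorithms use exact real arithmetic and are Borel measurable in their random seed and the answers received.

**Theorem 1 (exact trade-off).** Let $0\le p<n$ and $0\le k\le p+1$. Consider randomized adaptive algorithms that make, in any order, at most $k$ products, each of the form $Mv$ or $u^TM$, and at most $s$ arbitrary measurements $\langle A,M\rangle$.

* (a) If $s\ge\binom{p+2-k}{2}$, some such algorithm decides whether $\operatorname{rank}M\le p$ with probability 1.
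* (b) If $s<\binom{p+2-k}{2}$, no such algorithm solves $\mathrm{Rank}(n,p)$ with success probability $\frac12+\gamma$, for any $\gamma>0$.

The theorem of [SWYZ] is the case $s=0$ with right products only. The case $k=0$ shows that the randomized complexity with adaptive linear measurements is exactly $(p+1)(p+2)/2$. The same holds for queries $u^TMv$, since the algorithm in (a) uses only such measurements.

**Theorem 2 (quantum products).** There is an absolute constant $c>0$ such that, for $1\le p<n$, every quantum algorithm solving $\mathrm{Rank}(n,p)$ with error at most $1/3$ makes more than $p/4$ matrix-vector queries. This holds even under the promise that $\|M\|\le1$ and that, in the full-rank case, $\sigma_{\min}(M)\ge c/(p\,n^{3/2})$.

This answers Childs's question. It is optimal up to a constant factor, since $p+1$ classical products suffice.

**Theorem 3 (communication).** There is an absolute constant $c_0$ such that the following holds for $1\le p<n$ and integers $b\ge c_0\log n$. Alice and Bob hold $A,B\in\mathbb Z^{n\times n}$ with entries of absolute value less than $2^b$. Solving $\mathrm{Rank}(n,p)$ for $A+B$ with error at most $1/3$ requires
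$$\Omega\big(p\cdot\min\{b,\ p\log b\}\big)$$
qubits, even with prior entanglement and unlimited interaction. Conversely, $O(p^2\log(pb))$ classical bits suffice with public coins. Hence both complexities are $\Theta(p^2\log b)$ when $b\ge p\log p+c_0\log n$.

So for $b\ge n\log n$ and large $n$, approximating the rank within any constant factor is as hard, up to constants, as deciding singularity. This extends Wang's tight bound from adjacent ranks to every gap.

Theorem 3 does not determine the complexity for short entries. At $b=\Theta(\log n)$ it gives only $\Omega(p\log n)$, and for $p=n-1$ Wang's bound is stronger in that range.

The three proofs are independent of one another.

## 2. Proof of Theorem 1

### 2.1 The algorithm

Put $r=p+1$ and $N=G^TMH$, where $G,H$ are independent $n\times r$ standard Gaussian matrices. If $\operatorname{rank}M\le p$, then $N$ is singular. Otherwise $\det N$ is a nonzero polynomial in $G,H$, so $N$ is almost surely nonsingular.

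We test $N$ by elimination, as in Rabin's scalar-product model [Rab]. Suppose the first $j-1$ columns of $N$ are independent and we know their orthogonal complement $W\subseteq\mathbb R^r$, which has dimension $r-j+1$.

* If $j\le k$, obtain column $j$ from the product $M(He_j)$.
* If $j>k$, measure $w^TNe_j=(Gw)^TM(He_j)$ for each $w$ in a basis of $W$.

In both cases we either learn that column $j$ depends on the earlier columns or obtain the next orthogonal complement. The number of measurements is at most $\sum_{j=k+1}^r(r-j+1)=\binom{p+2-k}{2}$. This proves (a).

### 2.2 Two algebraic lemmas

Let $X,Y$ be matrices with $n$ rows, possibly with no columns. Say that $(X,Y)$ *detects* a subspace $\mathcal L\subseteq\mathbb R^{n\times n}$ if no nonzero $A\in\mathcal L$ satisfies both $X^TA=0$ and $AY=0$.

**Lemma 4.** If $\dim\mathcal L<\binom{r+2}{2}$, then $\mathcal L$ is detected by a pair with $r$ columns in total.

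*Proof.* Use induction on $r$. If $r=0$, then $\mathcal L=0$. For $r\ge1$, consider the spaces $x^T\mathcal L=\{x^TA:A\in\mathcal L\}$.

Suppose $\dim x^T\mathcal L\ge r+1$ for some $x$. Then $\{A\in\mathcal L:x^TA=0\}$ has dimension less than $\binom{r+2}{2}-(r+1)=\binom{r+1}{2}$. By induction it is detected by a pair with $r-1$ columns. Append $x$ to $X$.

Otherwise $\dim x^T\mathcal L\le r$ for all $x$. For each $x$, right multiplication by almost every $Y\in\mathbb R^{n\times r}$ is then injective on $x^T\mathcal L$. By Fubini's theorem, a single $Y$ has this property for almost every $x$. If $A\in\mathcal L$ and $AY=0$, then $x^TA=0$ for almost every $x$, so $A=0$. ∎

For $0\le i\le p$, call $\mathcal L$ *$i$-detectable* if some pair in $\mathbb R^{n\times i}\times\mathbb R^{n\times(p-i)}$ detects it. In that case almost every such pair detects it, because detection is the injectivity of a linear map whose entries are polynomials in $(X,Y)$. Subspaces of an $i$-detectable space are $i$-detectable.

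**Lemma 5.** Suppose $k\le p$ and $s<\binom{p+2-k}{2}$. Let $\mathcal L$ be the span of the functionals revealed by at most $k$ products and at most $s$ measurements. Then $\mathcal L$ is $i$-detectable for some $i$.

*Proof.* Let $U,V$ be the spans of the left and right query vectors, and let $\mathcal L'$ be the span of the measurement matrices. Then $\mathcal L$ is spanned by $\mathcal L'$ and the matrices $uw^T$ and $wv^T$ with $u\in U$, $v\in V$, $w\in\mathbb R^n$.

Let $P,P'$ be the orthogonal projections onto $U^\perp,V^\perp$. By Lemma 4, a pair $(X,Y)$ with $p-k$ columns detects $P\mathcal L'P'$. Append a basis of $U$ to $X$ and a basis of $V$ to $Y$, and pad with zero columns to a total of $p$.

If the enlarged pair annihilates $A\in\mathcal L$, then $A=PAP'\in P\mathcal L'P'$. Hence $A=0$. ∎

### 2.3 The lower bound

Assume $s<\binom{p+2-k}{2}$, so that $k\le p$. Take independent standard Gaussian vectors $x_l,y_l\in\mathbb R^n$ and an independent standard Gaussian matrix $G$. Set
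$$M_0=\sum_{l=1}^p x_ly_l^T,\qquad M_\varepsilon=M_0+\varepsilon G .$$
Then $\operatorname{rank}M_0\le p$, and $M_\varepsilon$ is almost surely nonsingular for $\varepsilon>0$.

Fix the algorithm's random seed. We show that the total variation distance between its transcripts on $M_0$ and $M_\varepsilon$ tends to 0 as $\varepsilon\to0$. Averaging over the seed, with dominated convergence, then proves (b).

**Normalization.** Split each product into $n$ scalar measurements. Orthonormalize each measurement against the earlier ones, skipping it if it lies in their span. The algorithm now uses orthonormal matrices $A_1,A_2,\dots$ and receives $a_j=\langle A_j,M\rangle$, where $A_j$ is a Borel function of $a_1,\dots,a_{j-1}$.

The complete transcripts form a Borel set $\mathcal T\subseteq\bigsqcup_{q\le n^2}\mathbb R^q$. Densities refer to Lebesgue measure on each $\mathbb R^q$, with a unit mass when $q=0$.

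For $a\in\mathcal T$, let $\mathcal L(a)$ be the span of the measurements made along $a$. By Lemma 5, we can partition $\mathcal T$ into sets $\mathcal T_0,\dots,\mathcal T_p$ according to the least $i$ for which $\mathcal L(a)$ is $i$-detectable. These sets are Borel, since detectability can be tested on rational pairs.

**Gaussian transcripts.** Let $\phi(\,\cdot\,;\Gamma)$ denote the centered Gaussian density with covariance $\Gamma$. Suppose $M$ is a centered Gaussian matrix, possibly degenerate. For an answer string $a$ of length $j$, freeze $A_1,\dots,A_j$ at their values along $a$, and let $\Gamma(a)$ be the covariance matrix of $(\langle A_l,M\rangle)_{l\le j}$.

> $(*)$ On the set where $\Gamma(a)$ is nonsingular, the law of the first $j$ adaptive answers has density $\phi(a;\Gamma(a))$.

To see this, note that each measurement is a function of the earlier answers. By induction, the conditional law of $M$ given those answers is the Gaussian law conditioned on the frozen linear equations. So each answer has the same conditional density as in the frozen experiment. Multiplying these densities gives $(*)$.

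For $0\le i\le p$, put
$$\omega_i=(X,Y)=\big([x_1,\dots,x_i],\ [y_{i+1},\dots,y_p]\big).$$
Conditioned on $\omega_i$, the matrix $M_0$ is centered Gaussian, and
$$\operatorname{Var}(\langle A,M_0\rangle\mid\omega_i)=\|X^TA\|_F^2+\|AY\|_F^2 .$$
Thus the conditional covariance $\Gamma_{\omega_i}(a)$ is nonsingular exactly when $\omega_i$ detects the span of the measurements. For $M_\varepsilon$, the conditional covariance is $\Gamma_{\omega_i}(a)+\varepsilon^2I$.

We now have $p+1$ representations of the same distribution as a mixture of Gaussians. We will use the $i$-th representation on $\mathcal T_i$.

**Claim.** On input $M_0$, almost surely, if the transcript $a$ lies in $\mathcal T_i$, then $\omega_i$ detects $\mathcal L(a)$.

*Proof.* Write $\mathcal L_j=\operatorname{span}(A_1,\dots,A_j)$. If the conclusion fails, then for some $j\ge1$ the following event $E_j$ occurs: $\mathcal L_j$ is $i$-detectable, and $\omega_i$ detects $\mathcal L_{j-1}$ but not $\mathcal L_j$.

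This event depends only on $\omega_i$ and $a'=(a_1,\dots,a_{j-1})$. On it, $\Gamma_{\omega_i}(a')$ is nonsingular. By $(*)$ and Tonelli's theorem,
$$\Pr(E_j)=\int \mathbb E_{\omega_i}\big[\mathbf 1_{E_j}(\omega_i,a')\,\phi(a';\Gamma_{\omega_i}(a'))\big]\,da' .$$
For each fixed $a'$ the indicator vanishes for almost every $\omega_i$, because almost every pair detects an $i$-detectable space. Hence $\Pr(E_j)=0$. ∎

By the claim and $(*)$, the transcript laws under $M_0$ and $M_\varepsilon$ both have densities. On $\mathcal T_i$ they are
$$g_0(a)=\mathbb E_{\omega_i}\big[\mathbf 1\{\omega_i\text{ detects }\mathcal L(a)\}\,\phi(a;\Gamma_{\omega_i}(a))\big],$$
$$g_\varepsilon(a)=\mathbb E_{\omega_i}\,\phi(a;\Gamma_{\omega_i}(a)+\varepsilon^2I).$$
Fatou's lemma gives $\liminf_{\varepsilon\to0}g_\varepsilon\ge g_0$. The total variation distance is $\int(g_0-g_\varepsilon)_+$, which tends to 0 by dominated convergence. This proves Theorem 1. ∎

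## 3. Proof of Theorem 2

We use the model of [Chi]. A query acts as
$$|x,y\rangle\mapsto e^{2\pi i\,y^TMx}|x,y\rangle ,$$
where $x,y$ range over a finite grid of arbitrary precision chosen by the algorithm. This is the Fourier conjugate of the matrix-vector oracle, and it provides products on both sides.

After $t$ queries, each amplitude is a finite combination of exponentials $e^{i\langle\theta,M\rangle}$ with $\operatorname{rank}\theta\le t$. So, as observed in [Chi, FR], the acceptance probability is a finite combination of such exponentials with $\operatorname{rank}\theta\le2t$.

**Lemma 6.** Let $d\ge1$ and $z_j=(1-\cos(j\pi/d))/2$ for $0\le j\le d$. Let
$$S=\sum_{j=1}^d\sqrt{z_j}\,\big(x_jy_j^T+x_j'y_j'^{\,T}\big),$$
where all the vectors are independent standard Gaussians. Let $G$ be an independent standard Gaussian matrix. If $f:\mathbb R^{n\times n}\to[0,1]$ is a finite combination of exponentials $e^{i\langle\theta,M\rangle}$ with $\operatorname{rank}\theta\le d$, then
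$$|\mathbb Ef(S)-\mathbb Ef(S+\varepsilon G)|\le d^2\varepsilon^2 .$$

*Proof.* By Lagrange interpolation at $0=z_0<\dots<z_d=1$, there are numbers $c_j$ such that $D'(0)=\sum_{j=0}^d c_jD(z_j)$ for every polynomial $D$ of degree at most $d$. Explicitly,
$$c_0=-\sum_{l\ge1}\frac1{z_l},\qquad c_j=\frac1{z_j}\prod_{l\ne0,j}\frac{z_l}{z_l-z_j}\quad(j\ge1),$$
so $c_j$ has sign $(-1)^{j-1}$. The Chebyshev polynomial $T_d(1-2z)$ equals $(-1)^j$ at $z_j$ and has derivative $-2d^2$ at 0. Therefore $\sum_j|c_j|=2d^2$.

Fix $\theta$ of rank at most $d$, and let $D(z)=\det(I+z\theta^T\theta)$. This polynomial has degree at most $d$, and $D'(0)=\|\theta\|_F^2$. Gaussian integration gives $\mathbb Ee^{i\sqrt z\,x^T\theta y}=D(z)^{-1/2}$. Hence $S$ has characteristic function
$$\chi(\theta)=\prod_{j=0}^dD(z_j)^{-1}.$$

Let $S_j$ be $S$ with its $j$-th summand omitted, and let $S_0=S$. The characteristic function of $S_j$ is $\chi(\theta)D(z_j)$. Since $\|\theta\|_F^2=\sum_jc_jD(z_j)$,
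$$\chi(\theta)\big(1-e^{-\varepsilon^2\|\theta\|_F^2/2}\big)=\frac12\int_0^{\varepsilon^2}\sum_jc_j\,\chi(\theta)D(z_j)\,e^{-u\|\theta\|_F^2/2}\,du .$$
Summing over the frequencies of $f$ gives
$$\mathbb Ef(S)-\mathbb Ef(S+\varepsilon G)=\frac12\int_0^{\varepsilon^2}\sum_jc_j\,\mathbb Ef(S_j+\sqrt u\,G)\,du .$$
The right side has absolute value at most $d^2\varepsilon^2$. ∎

Now suppose an algorithm makes $t\le p/4$ queries. Clearly $t\ge1$. Take $d=2t$ and $\varepsilon=1/(4d)\ge1/(2p)$. Then $\operatorname{rank}S\le2d\le p$.

A standard Gaussian matrix with at most $n$ rows and columns has expected operator norm $O(\sqrt n)$. So for an absolute constant $C$, with probability at least $0.99$, both $\|S\|$ and $\|S+\varepsilon G\|$ are at most $Cn$.

Sankar, Spielman and Teng [SST] proved that, for every fixed matrix $S$ and every $x>0$,
$$\Pr\big[\|(S+\varepsilon G)^{-1}\|\ge x\big]\le \frac{2.35\sqrt n}{x\varepsilon}.$$
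Thus $\sigma_{\min}(S+\varepsilon G)\ge\varepsilon/(235\sqrt n)$ with probability at least $0.99$.

Set $c=1/(470C)$, and let $f(M)$ be the probability that the algorithm answers "low rank" on input $M/(Cn)$. Correctness gives
$$\mathbb Ef(S)\ge0.99\cdot\tfrac23,\qquad \mathbb Ef(S+\varepsilon G)\le\tfrac13+0.02 .$$
The difference exceeds $0.3$, whereas Lemma 6 bounds it by $1/16$. This contradiction proves Theorem 2. ∎

## 4. Proof of Theorem 3

### 4.1 The upper bound

This part is standard. It combines the random-prime protocol credited to Leighton in [CS] with a random sketch, as in [SS].

If $\operatorname{rank}(A+B)>p$, some minor of order $p+1$ is nonzero. Its absolute value is at most $((p+1)2^{b+1})^{p+1}$, so it has $O(p(b+\log p))$ prime factors. A public random prime $q$ between $100(p+1)$ and a suitable polynomial in $pb$ avoids these factors with probability at least $0.9$.

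For public uniform $G,H\in\mathbb F_q^{n\times(p+1)}$, Alice sends $G^TAH\bmod q$. Bob tests whether $\det(G^T(A+B)H)=0$ in $\mathbb F_q$. This always holds when the rank is at most $p$. When the minor is nonzero modulo $q$, it holds with probability at most $2(p+1)/q$, by the Schwartz–Zippel lemma. The cost is $O(p^2\log(pb))$.

### 4.2 Setup for the lower bound

**Proposition 7.** Let $L\ge10^6$ and $0\le d\le p/4$ be integers, and put $J=L^{d+1}$ and $Q=L!$. If
$$2^b\ge16000\,n^7J^{12}Q^2,\tag{1}$$
then the problem in Theorem 3 requires $\Omega(p\log J)$ qubits.

To deduce Theorem 3, take
$$L=\lfloor\sqrt b\rfloor,\qquad d+1=\min\Big\{\lfloor p/4\rfloor+1,\ \Big\lfloor \frac{b}{24\log L}\Big\rfloor\Big\}.$$
Then $J^{12}\le2^{b/2}$. For large $c_0$ we also have $L\ge10^6$, $d\ge0$ and $16000n^7Q^2\le2^{b/2}$. So (1) holds, and $\log J=\Omega(\min\{p\log b,b\})$.

To prove the proposition, we construct a signed measure of bounded norm on matrices of rank at most $p$. Its Fourier transform is tiny except near frequencies annihilated by $Q$. A short protocol, averaged against this measure, cannot notice a small shift by a multiple of $QI$. Such a shift usually makes the matrix nonsingular.

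Splitting frequencies into major and minor arcs and shifting by a factorial follow Göös, Harms, Richter and Sofronova [GHRS]. Signed measures with Fourier zeros at rational matrices of small image, combined with a dilation, appear in [Wan]. Our measure is supported entirely on low-rank matrices, which permits an arbitrary gap.

**Notation.** Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(z)=e^{2\pi iz}$. Let $\|\cdot\|_\infty$ be the largest absolute value of an entry, and $\|\cdot\|_{\mathbb T}$ the largest distance of an entry from $\mathbb Z$. For a finitely supported signed measure $\nu$ on $\mathbb Z^{n\times n}$, put
$$\|\nu\|=\sum_M|\nu(M)|,\qquad\hat\nu(\theta)=\sum_M\nu(M)e(\langle\theta,M\rangle)\quad(\theta\in\mathbb T^{n\times n}).$$
For rational $\rho\in\mathbb T^{n\times n}$, let $h(\rho)$ be the order of the finite group $\rho\mathbb Z^n\subseteq\mathbb T^n$. Set
$$\eta=\frac1{4n^2J^5Q},\qquad N_1=\frac J\eta=4n^2J^6Q .$$
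We use the geometric-sum bound: if $x$ is uniform on $\{0,\dots,N-1\}^n$, then
$$|\mathbb E\,e(x\cdot v)|\le\frac1{2N\|v\|_{\mathbb T}} .\tag{2}$$

### 4.3 Large Fourier coefficients lie near rational matrices

Let $\tau$ be the law of $xy^T$, where $x,y$ are independent and uniform on $\{0,\dots,N_1-1\}^n$. Call $\theta$ *major* if $\theta=\rho+\beta$, where $\rho$ is rational with $h(\rho)<J$ and $\beta$ is real with $\|\beta\|_\infty\le\eta$.

**Lemma 8.** If $|\hat\tau(\theta)|>3/J$, then $\theta$ is major.

*Proof.* Let $\mathcal Y=\{y\in\mathbb Z^n:\|\theta y\|_{\mathbb T}\le\eta/2\}$. By (2), $|\hat\tau(\theta)|\le\Pr[y\in\mathcal Y]+1/J$. Hence $\Pr[y\in\mathcal Y]>2/J$.

Translating $y$ by an integer vector $v$ with $\|v\|_1\le J$ changes its law by at most $J/N_1\le1/J$ in total variation. So $\Pr[y+v\in\mathcal Y]>1/J$. Among any $J$ such events, two must intersect. This gives:

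> $(\dagger)$ Among any $J$ distinct integer vectors of $\ell_1$-norm at most $J$, there are two, $v\ne v'$, with $\|\theta(v-v')\|_{\mathbb T}\le\eta$.

Apply $(\dagger)$ to $0,e_j,\dots,(J-1)e_j$. We obtain $1\le t<J$ with $\|t\theta e_j\|_{\mathbb T}\le\eta$. Hence $\theta e_j=\rho_j+\beta_j$, where $\rho_j$ has order less than $J$ and $\|\beta_j\|_\infty\le\eta$. Let $\rho,\beta$ be the matrices with these columns.

Suppose $h(\rho)\ge J$. Take the first $j$ for which $\rho_1,\dots,\rho_j$ generate a group $H$ of order at least $J$. Then $|H|<J^2$. The Cayley graph of $H$ with these generators is connected, so its ball of radius $J-1$ has at least $J$ elements.

Thus there are $J$ integer vectors of $\ell_1$-norm at most $J$ whose images under $\rho$ are distinct elements of $H$. Any two of them satisfy
$$\|\theta(v-v')\|_{\mathbb T}>J^{-2}-2J\eta\ge\eta .$$
This contradicts $(\dagger)$. ∎

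### 4.4 An arithmetic identity

**Lemma 9.** There are real numbers $c_{\mathbf t}$, indexed by $\mathbf t\in\{1,\dots,J-1\}^{2d}$, with $\sum_{\mathbf t}|c_{\mathbf t}|\le4$ and the following property. If $h(\rho)<J$ and $\rho\mathbb Z^n$ is generated by at most $d$ elements, then
$$\sum_{\mathbf t}c_{\mathbf t}\prod_{l=1}^{2d}\frac1{h(t_l\rho)}=\mathbf 1\{\rho=0\}.$$

*Proof.* For each prime $q$, introduce a variable $w_q$. Define
$$P_q(w)=\prod_{i=1}^d\frac{1-q^{-2i}w^2}{1-q^{-2i}},\qquad P=\sum_{\substack{1\le u<J\\u\text{ squarefree}}}\ \prod_{q\mid u}\big(P_q(w_q)-1\big).$$

Write $\|\cdot\|_1$ for the sum of the absolute values of the coefficients. The constant term of $P_q$ is at least 1, so $1+\|P_q-1\|_1=\|P_q\|_1$. The prime powers $q^i$ are distinct integers, and $(1+z)/(1-z)\le(1-z)^{-2}$ for $0\le z<1$. Hence
$$\|P\|_1\le\prod_{q<J}\|P_q\|_1\le\prod_{m\ge2}(1-m^{-2})^{-2}=4 .$$

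Each monomial $\prod_qw_q^{j_q}$ of $P$ has all $j_q\le2d$, and its primes divide a single $u<J$. Associate with it the tuple
$$t_l=\prod_{q:\,j_q\ge l}q<J\qquad(1\le l\le2d),$$
and let $c_{\mathbf t}$ be its coefficient. Set all other $c_{\mathbf t}$ to zero.

Now let $H=\rho\mathbb Z^n$ and $h=|H|$, and substitute $w_q=|H/qH|$. If $q\nmid h$, then $w_q=1$ and $P_q(w_q)=1$. If $q\mid h$, then $w_q\in\{q,\dots,q^d\}$ and $P_q(w_q)=0$. Since $h<J$, the value of $P$ is $\sum_{u\mid h}\mu(u)=\mathbf 1\{h=1\}$, where $\mu$ is the Möbius function.

For squarefree $t$ we have $h(t\rho)=|tH|=h/\prod_{q\mid t}w_q$. So the sum in the lemma equals $h^{-2d}P=\mathbf 1\{h=1\}$. ∎

### 4.5 Realizing the identity with low-rank matrices

**Lemma 10.** There is a signed measure $\nu$ with $\|\nu\|\le5$, supported on integer matrices of rank at most $2d$ with entries in $[0,2dN_1]$, such that:

1. $|\hat\nu(0)-1|\le J^{-2n}$;
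2. $|\hat\nu(\theta)|\le J^{-2n}$ for every major $\theta=\rho+\beta$ with $Q\rho\ne0$.

*Proof.* Put $N=2J^2$ and $R=nJ$. Let $x,y$ be independent, each a sum of $R$ independent uniform vectors from $\{0,\dots,N-1\}^n$. Their entries lie in $[0,2nJ^3]$. By (2),
$$|\mathbb E\,e(x\cdot v)|\le2^{-R}\quad\text{whenever }\|v\|_{\mathbb T}\ge1/N,\tag{3}$$
and the same holds for $y$. For $1\le t<J$, define the positive measure
$$\sigma_t(M)=t^n\Pr\big[y\in t\mathbb Z^n,\ Qxy^T=M\big].$$
It is supported on matrices of rank at most one with entries in $[0,N_1]$.

Let $\theta=\rho+\beta$ be major, and write $\rho'=Q\rho$ and $\beta'=Q\beta$. Then $h(\rho')<J$. By the choice of $\eta$, both $\|\beta'y\|_\infty$ and $\|\beta'^{\,T}x\|_\infty$ are always at most $1/N$. Put $\Phi=\mathbb E\,e(x^T\beta'y)$, which does not depend on $t$. We claim that
$$\Big|\hat\sigma_t(\theta)-\frac{\Phi}{h(t\rho')}\Big|\le\delta:=2J^n2^{-R}\le J^{-3n}.\tag{4}$$

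We have $\hat\sigma_t(\theta)=\mathbb E\big[t^n\mathbf 1\{y\in t\mathbb Z^n\}\,e(x^T(\rho'+\beta')y)\big]$. If $\rho'y\ne0$, then $\|\rho'y\|_{\mathbb T}>1/J\ge2/N$. Averaging over $x$ and using (3), such $y$ contribute at most $t^n2^{-R}$ in absolute value.

The remaining $y$ form the lattice $\Lambda=\{y\in t\mathbb Z^n:\rho'y=0\}$, which has index $t^nh(t\rho')$ in $\mathbb Z^n$. On $\Lambda$ the phase is $e(x^T\beta'y)$. If $\Lambda^\perp\subseteq\mathbb T^n$ is the annihilator of $\Lambda$, then
$$t^n\mathbf 1_\Lambda(y)=\frac1{h(t\rho')}\sum_{\xi\in\Lambda^\perp}e(\xi\cdot y).$$
The term $\xi=0$ contributes $\Phi/h(t\rho')$. Every other $\xi$ has order dividing $t\,h(\rho')<J^2$, so $\|\xi\|_{\mathbb T}>2/N$. Averaging over $y$ and using (3), these terms contribute at most $t^n2^{-R}$ in total. This proves (4).

Define
$$\nu=\sum_{\mathbf t}c_{\mathbf t}\,\sigma_{t_1}*\dots*\sigma_{t_{2d}},$$
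where an empty convolution is the unit mass at 0. The support is as claimed. Taking $\rho=\beta=0$ in (4) gives $\|\sigma_t\|\le1+\delta$, so $\|\nu\|\le4(1+\delta)^{2d}\le5$.

Write $\rho\mathbb Z^n$ as a direct sum of cyclic groups. Its order is less than $L^{d+1}$, so at most $d$ summands have order greater than $L$. Multiplication by $Q=L!$ kills all the others. Thus $\rho'\mathbb Z^n$ is generated by at most $d$ elements, and Lemma 9 applies to $\rho'$. Together with (4), it gives
$$\big|\hat\nu(\theta)-\Phi^{2d}\,\mathbf 1\{\rho'=0\}\big|\le4\big((1+\delta)^{2d}-1\big)\le8n\delta\le J^{-2n}.$$
Both assertions follow, since $\Phi=1$ when $\beta=0$. ∎

### 4.6 Proof of Proposition 7

**From a protocol to a function with small Fourier norm.** By a constant number of repetitions, reduce the error to $0.001$. Let $C$ be the resulting cost. Let $\Pi(A,B)\in[0,1]$ be the probability of answering "full rank", defined also outside the promise.

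We use the factorization theorem of Linial and Shraibman [LS, Lemma 12]. For a $C$-qubit protocol with prior entanglement, it provides vectors $u_A,v_B$ of norm at most $2^{O(C)}$ with $\Pi(A,B)=\langle u_A,v_B\rangle$.

Put $m=2^b$. For $M\in\mathbb Z^{n\times n}$, define
$$f(M)=\mathbb E_A\,\Pi\big(A,\,-((A-M)\bmod m)\big)\in[0,1],$$
where $A$ is uniform on $\{0,\dots,m-1\}^{n\times n}$. This is a correlation of two vector-valued functions on $(\mathbb Z/m)^{n\times n}$. By Cauchy–Schwarz and Parseval, its finite Fourier expansion satisfies
$$f(M)=\sum_\theta a_\theta\, e(\langle\theta,M\rangle),\qquad K:=\sum_\theta|a_\theta|\le2^{O(C)} .$$

Suppose the entries of $M$ lie in $[0,nN_1^2]$. Then the two inputs sum to $M$ except with probability at most $n^3N_1^2/m$, which is at most $0.001$ by (1). For such $M$,
$$f(M)\le0.002\ \text{ if }\operatorname{rank}M\le p,\qquad f(M)\ge0.998\ \text{ if }\operatorname{rank}M=n.\tag{5}$$

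Let $\ell=p-2d\ge p/2$. It suffices to show that $K>J^{\ell/2}$. Assume instead that $K\le J^{\ell/2}$, and define
$$\psi=\tau^{*\ell}*\nu,\qquad F(j)=\sum_M\psi(M)\,f(M+jQI)\quad(j\in\mathbb Z).$$
Then $\|\psi\|\le5$, so $|F(j)|\le5$ for all $j$.

**Correctness forces $F$ to change.** Every $M$ in the support of $\psi$ has rank at most $\ell+2d=p$. For $0\le j\le1000n$, the entries of $M+jQI$ are nonnegative and at most
$$\ell N_1^2+2dN_1+1000nQ\le nN_1^2 .$$
So (5) applies, and $|F(0)|\le0.01$.

For each $M$, the matrix $M+jQI$ is singular for at most $n$ values of $j$. Hence, for $M$ in the support, the average of $f(M+jQI)$ over $1\le j\le1000n$ lies in $[0.997,1]$. Since $\hat\psi(0)=\hat\nu(0)$,
$$\frac1{1000n}\sum_{j=1}^{1000n}F(j)\ge\hat\nu(0)-5\cdot0.003\ge0.98 .\tag{6}$$

**The Fourier bound forces $F$ to be nearly constant.** We have
$$F(j)=\sum_\theta a_\theta\,\hat\tau(\theta)^\ell\,\hat\nu(\theta)\,e(jQ\operatorname{tr}\theta).$$
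Fix a representation $\theta=\rho+\beta$ for each major $\theta$, and split the sum into three parts.

* By Lemma 8, the frequencies that are not major contribute at most $5K(3/J)^\ell\le5(3/\sqrt J)^\ell\le0.015$.
* By Lemma 10, the major frequencies with $Q\rho\ne0$ contribute at most $KJ^{-2n}\le0.001$.
* The remaining terms form a finite sum $F_0(j)=\sum_\theta a'_\theta\,e(j\alpha_\theta)$. Here $\alpha_\theta=Q\operatorname{tr}\beta$, so $|\alpha_\theta|\le\alpha:=nQ\eta=1/(4nJ^5)$.

Thus $|F-F_0|\le0.016$ and $|F_0|\le6$ on $\mathbb Z$.

Extend $F_0$ to $\mathbb R$ by the same formula, and let $W=\sup_{\mathbb R}|F_0|<\infty$. Bernstein's inequality for exponential sums with frequencies in $[-\alpha,\alpha]$ gives $|F_0'|\le2\pi\alpha W$. Every real number is within $1/2$ of an integer, so $W\le6+\pi\alpha W$, and hence $W\le12$. For $0\le j\le1000n$ it follows that
$$|F_0(j)-F_0(0)|\le24\pi\alpha\cdot1000n<0.001 .$$
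Consequently $|F(j)|\le0.01+2\cdot0.016+0.001<0.05$ throughout this range. This contradicts (6).

Therefore $2^{O(C)}\ge K>J^{p/4}$. This proves Proposition 7 and Theorem 3. ∎
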